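# Completeness and Its Limits for Fractal Process Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid, Noquez and Moss read process terms as recipes for fractal sets and measures, and axiomatized when two recipes agree under every choice of contractions. We determine how far such completeness theorems extend to recipes with three features: union, probabilistic choice, and contractions of several arguments. For any two of these features we give a sound and complete axiomatization. With all three, the valid equations are not recursively enumerable. Union and probabilistic choice together describe random graph-directed fractals. Their equivalence is decidable but not primitive recursive, and it becomes undecidable for three fixed similitudes of the line. We also prove that no effective proof system is complete for fractal equivalence under hypotheses, even in the original calculus of sets.

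## 1. Introduction

By a theorem of Hutchinson [Hut81], finitely many contractions of a complete metric space determine a compact set, and probabilities on the contractions determine a measure. Schmid, Noquez and Moss [SNM25] separated the recipe for such a construction from the contractions it uses. If $a,b,c$ shrink a triangle by one half towards its three corners, then
$$\mu v\,(av+bv+cv)$$
describes the Sierpiński gasket. Replacing the union $+$ by a probabilistic choice $\oplus_r$ describes a measure on the gasket. Two recipes are equivalent if they agree for all choices of contractions. The logic of Rabinovich [Rab93] is complete for equivalence of set recipes, and a probabilistic counterpart is complete for measure recipes [SNM25, CMN+25].

Other standard constructions need more. The generalized iterated function systems of Mihail and Miculescu [MM10] use contractions $M^k\to M$, and [SNM25] suggests that its results should extend to graph-directed systems of this kind. The random fractals of Falconer, Graf, and Mauldin and Williams [Fal86, Gra87, MW86] use union and chance together. For instance,
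$$\mu v\,\big((av+bv+cv)\oplus_{1/2}(av+bv)\big)$$
is a gasket in which every triangle independently loses its third corner with probability $1/2$.

We study the calculus with all of these features and find where completeness stops. Our results are the following.

- In Section 3, we prove completeness for sets and for measures with contractions of arbitrary arities. This confirms the suggestion in [SNM25].
- In Section 4, we prove completeness and decidability for random sets built from unary contractions.
- In Section 5, we show that this decision problem is not primitive recursive, and that it becomes $\Pi^0_1$-complete when one binary contraction is added. So any two of the three features can be axiomatized, and all three cannot. We also prove undecidability for random self-similar subsets of the line.
- In Section 6, we show that equivalence under finitely many hypotheses has no effective axiomatization. This was anticipated in [SNM25] but left unproved.

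## 2. Process Terms and Random Fractals

Fix a finite non-empty set $A$ of *action symbols*, each with an arity $k\ge1$.

**Trees.** Let $\mathcal T$ be the set of infinite trees over $A$. Two trees that agree on exactly their first $n$ levels are at distance $2^{-n}$. The space $\mathcal T$ is compact. If all symbols are unary, it is the space of streams.

An *interpretation* $\sigma$ consists of a non-empty complete metric space $M$ and, for each $k$-ary symbol $a$, a contraction $\sigma_a\colon M^k\to M$ for the maximum metric. Banach's theorem, applied to the continuous maps $\mathcal T\to M$, gives a unique continuous $\sigma_\omega$ with
$$\sigma_\omega(a(t_1,\dots,t_k))=\sigma_a(\sigma_\omega t_1,\dots,\sigma_\omega t_k).$$
The space $\mathcal T$ itself carries an interpretation, in which $\sigma_\omega$ is the identity.

**Specification.** *Expressions* are generated by
$$v\mid a(e_1,\dots,e_k)\mid e+f\mid e\oplus_r f\mid \mu v\,e\qquad(0<r<1),$$
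where $\mu v\,e$ is allowed only if every free occurrence of $v$ in $e$ lies beneath an action symbol. An expression is *guarded* if this holds for all of its free variables. A *term* is a closed expression. We identify expressions that differ in the names of bound variables. In algorithmic statements, all probabilities are rational.

**Semantics.** Let $\mathcal L$ be the set of laws of random non-empty compact subsets of $\mathcal T$. We interpret the operations on $\mathcal L$ by sampling their arguments independently:

- $K+K'$ is $K\cup K'$;
- $K\oplus_rK'$ is $K$ with probability $r$, and $K'$ otherwise;
- $a(K_1,\dots,K_k)$ is $\{a(t_1,\dots,t_k)\mid t_i\in K_i\}$.

Write $\lambda=_n\lambda'$ if two laws agree once all trees are truncated to their first $n$ levels. The space of non-empty compact subsets of $\mathcal T$ is the inverse limit of the finite spaces of truncated sets. Hence these relations make $\mathcal L$ a complete ultrametric space. The relation $=_0$ always holds.

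The operations $+$ and $\oplus_r$ preserve $=_n$, and action symbols turn $=_n$ into $=_{n+1}$. By induction, every expression denotes a map that preserves $=_n$, and improves it to $=_{n+1}$ in each variable occurring only beneath action symbols. Here $\mu v\,e$ denotes the unique fixed point. Truncated laws are computable, because $n$ iterations determine a fixed point up to $=_n$.

**Definition 2.1.** Let $K_e$ be a random set whose law is denoted by the term $e$. Terms $e,f$ are *fractal equivalent*, written $e\approx f$, if $\sigma_\omega(K_e)$ and $\sigma_\omega(K_f)$ have the same law for every interpretation $\sigma$.

Since $\mathcal T$ is an interpretation, $e\approx f$ holds exactly when $K_e$ and $K_f$ have the same law. A term without $\oplus$ denotes a fixed set. A term without $+$ denotes a random point, that is, a measure. For unary symbols these are the two semantics of [SNM25], since they solve the same recursive equations.

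In a given interpretation, the *avoidance function* of $e$ is
$$q_e(U)=\Pr[\sigma_\omega(K_e)\cap U=\emptyset].$$
Unless we say otherwise, the interpretation is $\mathcal T$. We have $q_e(\emptyset)=1$, $q_e(M)=0$ and, for unary $a$,
$$q_{e+f}=q_eq_f,\qquad q_{e\oplus_rf}=rq_e+(1-r)q_f,\qquad q_{ae}(U)=q_e(\sigma_a^{-1}U).\tag{1}$$
The values of $q_e$ on clopen subsets of $\mathcal T$, or on open subsets of $\mathbb R$, determine the law of the random set. Indeed, the corresponding events are closed under intersection and generate the Borel sets.

**Axiomatization.** All of our systems contain equational logic and the following rules of Milner [Mil84].

- (F) $\mu v\,e\equiv e[\mu v\,e/v]$.
- (Cong) If $e_i\equiv f_i$ for all $i$, then $g[\vec e/\vec v]\equiv g[\vec f/\vec v]$.
- (RSP) If $f\equiv e[f/v]$, then $f\equiv\mu v\,e$.

The *union axioms* say that $+$ is commutative and associative, and that each action symbol distributes over $+$ in each argument. The *choice axioms* say that each action symbol distributes over $\oplus_r$ in each argument, and that, as in [SS00],
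$$e\oplus_re\equiv e,\qquad e\oplus_rf\equiv f\oplus_{1-r}e,\qquad (e\oplus_rf)\oplus_sg\equiv e\oplus_{rs}\Big(f\oplus_{\frac{s(1-r)}{1-rs}}g\Big).$$
These three laws let us write finite convex combinations $\bigoplus_i r_i\cdot e_i$ without ambiguity, omitting summands of weight zero.

**Definition 2.2.** We consider three systems.

1. **Set**, for terms without $\oplus$, has the union axioms and $e+e\equiv e$.
2. **Meas**, for terms without $+$, has the choice axioms.
3. **Rand**, for all terms when $A$ is unary, has the union axioms, the choice axioms, the law
$$(e\oplus_rf)+g\equiv(e+g)\oplus_r(f+g),$$
and the *balanced specification principle*: for guarded $g_1,\dots,g_m$,
$$\frac{e_j\oplus_r g_j[\vec f/\vec v]\ \equiv\ f_j\oplus_r g_j[\vec e/\vec v]\qquad(j=1,\dots,m)}{e_1\equiv f_1}.\tag{BSP}$$

**Rand** omits idempotence because $e+e$ takes two samples of $e$. When all three features are present, distributivity fails too: $b(e+e',f)$ samples $f$ once, while $b(e,f)+b(e',f)$ samples it twice.

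**Theorem 2.3 (Soundness).** *In each system, $e\equiv f$ implies $e\approx f$. The rules (F), (Cong) and (RSP) are sound for all terms.*

*Proof.* The equations and (Cong) follow from the definitions, and (RSP) follows from uniqueness of fixed points. For (BSP), suppose $e_j=_nf_j$ for all $j$. Then $g_j[\vec e/\vec v]=_{n+1}g_j[\vec f/\vec v]$. Subtracting this common truncated law from both sides of the premise gives $e_j=_{n+1}f_j$. Now induct on $n$. ∎

The next lemma is Milner's, adapted to our syntax.

**Lemma 2.4.** *The following hold using (F), (Cong) and (RSP), without introducing operations that were not already present.*

1. *If $g_1,\dots,g_n$ are guarded with free variables among $v_1,\dots,v_n$, one can construct terms with $s_i\equiv g_i[\vec s/\vec v]$ for all $i$. Any two such solutions are provably equal.*
2. *Given terms $e,f$, there are terms $s_1=e,s_2=f,s_3,\dots,s_n$ such that each $s_i$ is provably equal to a combination, by $+$ and $\oplus$, of terms $a(s_{j_1},\dots,s_{j_k})$.*

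*Proof.* For (1), induct on $n$. Put $h=\mu v_n\,g_n$, and let $s_1,\dots,s_{n-1}$ solve the smaller system $g_i[h/v_n]$, $i<n$. By (F), $s_n=h[\vec s/\vec v]$ completes a solution. If $\vec t$ is any solution, (RSP) gives $t_n\equiv h[\vec t/\vec v]$. So $t_1,\dots,t_{n-1}$ solve the smaller system, and the induction hypothesis and (Cong) give $t_i\equiv s_i$ for all $i$.

For (2), close $\{e,f\}$ under unfolding an outermost $\mu$ and under taking the arguments of any other outermost operation. The closure of an expression is finite, by induction: that of $\mu v\,g$ is contained in the set consisting of $\mu v\,g$ and the expressions $h[\mu v\,g/v]$ with $h$ in the closure of $g$. Each member has the required form, by induction on the number of occurrences of $+,\oplus,\mu$ that are not beneath an action symbol. Unfolding lowers this number. ∎

## 3. Completeness for Sets and Measures

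The two proofs in this section follow one plan. From a system of equations we construct a second system, and express each original unknown through the new ones. Equivalent unknowns receive identical expressions.

**Theorem 3.1.** *For terms without $\oplus$, over any $A$, $e\approx f$ if and only if $e\equiv f$ in **Set**.*

*Proof.* Suppose $e\approx f$. Lemma 2.4(2) gives
$$s_i\equiv\sum_{(a,\vec j)\in\alpha(i)}a(s_{j_1},\dots,s_{j_k}).\tag{2}$$
Let $K_i\subseteq\mathcal T$ be the set denoted by $s_i$. The *type* of a tree $t$ is $\{i\mid t\in K_i\}$. Let $Y$ be the set of types that occur. If $t_1,\dots,t_k$ have types $S_1,\dots,S_k$, then $a(\vec t\,)$ has type
$$\delta_a(\vec S)=\{i\mid (a,\vec j)\in\alpha(i)\text{ for some }\vec j\in S_1\times\dots\times S_k\}.$$
Every member of $Y$ arises in this way. So Lemma 2.4(1) provides terms $u_S$, for $S\in Y$, with
$$u_S\equiv\sum_{(a,\vec S):\ \delta_a(\vec S)=S}a(u_{S_1},\dots,u_{S_k}).$$
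Put $s_i'=\sum_{S\ni i}u_S$. This sum is non-empty because $K_i$ is.

Substitute $\vec s\,'$ for $\vec s$ in (2). By distributivity and idempotence, both sides are provably the sum of all $a(u_{S_1},\dots,u_{S_k})$ with $i\in\delta_a(\vec S)$. Hence $s_i\equiv s_i'$ by Lemma 2.4(1). Since $K_1=K_2$, the sums $s_1'$ and $s_2'$ coincide. ∎

For measures, the types are replaced by generators of a cone. The new equations must have coefficients that sum to one. With several arguments this is a nonlinear condition, and we meet it using Brouwer's theorem.

**Theorem 3.2.** *For terms without $+$, over any $A$, $e\approx f$ if and only if $e\equiv f$ in **Meas**.*

*Proof.* Suppose $e\approx f$. Lemma 2.4(2) gives
$$s_i\equiv\bigoplus_{a,\vec j}\beta_i(a,\vec j)\cdot a(s_{j_1},\dots,s_{j_k}).\tag{3}$$
Define multilinear maps $\delta_a\colon(\mathbb R^n)^k\to\mathbb R^n$ by
$$\delta_a(x^1,\dots,x^k)_i=\sum_{\vec j}\beta_i(a,\vec j)\,x^1_{j_1}\cdots x^k_{j_k}.$$
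They satisfy $\sum_a\delta_a(\mathbf 1,\dots,\mathbf 1)=\mathbf 1$, where $\mathbf 1$ is the all-ones vector.

*The cone.* Let $\rho_i$ be the measure on $\mathcal T$ denoted by $s_i$. Let $V\subseteq\mathbb R^n$ be the span of the vectors $\rho(B)=(\rho_i(B))_i$, for Borel sets $B$. Then $\mathbf 1\in V$, and $x_1=x_2$ for all $x\in V$. By (3),
$$\delta_a(\rho(B_1),\dots,\rho(B_k))=\rho(a(B_1\times\dots\times B_k)),$$
so $V$ is closed under each $\delta_a$. The same is true of the polyhedral cone $V\cap\mathbb R^n_{\ge0}$. Choose finitely many non-zero generators $y^1,\dots,y^m$ of this cone, and numbers $c_p(a,\vec p)\ge0$ with
$$\delta_a(y^{p_1},\dots,y^{p_k})=\sum_{p=1}^m c_p(a,\vec p)\,y^p.$$

*Normalization.* The set $\Theta=\{\theta\in\mathbb R^m_{\ge0}\mid\sum_p\theta_py^p=\mathbf 1\}$ is non-empty and convex. It is compact because the $y^p$ are non-negative and non-zero. Write $\theta_{\vec p}=\theta_{p_1}\cdots\theta_{p_k}$, and define
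$$G(\theta)_p=\sum_{a,\vec p}c_p(a,\vec p)\,\theta_{\vec p}.$$
For $\theta\in\Theta$, multilinearity gives $\sum_pG(\theta)_py^p=\sum_a\delta_a(\mathbf 1,\dots,\mathbf 1)=\mathbf 1$. So $G$ maps $\Theta$ into itself, and by Brouwer's theorem it has a fixed point $\theta$.

Let $J=\{p\mid\theta_p>0\}$. The fixed point equation shows that
$$c_p(a,\vec p)=0\quad\text{whenever }p\notin J\text{ and }\vec p\in J^k.\tag{4}$$
It also shows that the weights in the system
$$u_p\equiv\bigoplus_{a,\ \vec p\in J^k}\frac{c_p(a,\vec p)\,\theta_{\vec p}}{\theta_p}\cdot a(u_{p_1},\dots,u_{p_k})\qquad(p\in J)$$
sum to one. Take a solution $\vec u$, and put $s_i'=\bigoplus_{p\in J}\theta_py^p_i\cdot u_p$. These weights sum to one because $\theta\in\Theta$.

*Comparison.* Substitute $\vec s\,'$ for $\vec s$ in (3). On the left, unfold each $u_p$ once. By (4), the term $a(u_{p_1},\dots,u_{p_k})$ receives weight
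$$\theta_{\vec p}\sum_{p\in J}c_p(a,\vec p)\,y_i^p=\theta_{\vec p}\,\delta_a(y^{p_1},\dots,y^{p_k})_i.$$
On the right, distribute. The same term receives weight $\sum_{\vec j}\beta_i(a,\vec j)\prod_\ell\theta_{p_\ell}y^{p_\ell}_{j_\ell}$, which is the same number. So $\vec s\,'$ solves (3), and $s_i\equiv s_i'$. Finally, $y_1^p=y_2^p$ for every $p$, so $s_1'$ and $s_2'$ coincide. ∎

For unary $A$, these two theorems recover those of [SNM25] and [CMN+25].

## 4. Completeness for Random Sets

Call a real polynomial *stochastic* if it has no constant term and its coefficients are non-negative and sum to one. For such a polynomial $P$ and expressions $\vec h$, let $P\langle\vec h\rangle$ be the expression obtained by reading multiplication as $+$ and convex combination as $\oplus$. For terms $\vec h$, (1) gives
$$q_{P\langle\vec h\rangle}=P(q_{h_1},q_{h_2},\dots).$$
In **Rand**, every combination of $\vec h$ by $+$ and $\oplus$ can be multiplied out. So two combinations with the same polynomial are provably equal. Moreover, $a(P\langle\vec h\rangle)\equiv P\langle a\vec h\rangle$.

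**Lemma 4.1.** *Let $R(x_1,\dots,x_n)$ be a polynomial with $R(\mathbf 0)=R(\mathbf 1)=0$. For all small $\varepsilon>0$, $\varepsilon R$ is a difference of two stochastic polynomials. They can be taken rational if $R$ and $\varepsilon$ are.*

*Proof.* Write $R=R_+-R_-$ by separating the positive and negative coefficients. Neither part has a constant term, and both have the same coefficient sum $s$. If $\varepsilon s\le1$, take $\varepsilon R_\pm+(1-\varepsilon s)x_1$. ∎

**Theorem 4.2.** *Let $A$ be unary. Then $e\approx f$ if and only if $e\equiv f$ in **Rand**. This relation is decidable.*

*Proof.* Suppose $e\approx f$. By Lemma 2.4(2), $s_i\equiv\Phi_i\langle(as_j)_{a,j}\rangle$ for stochastic polynomials $\Phi_i$ in variables $x^a_j$. Let
$$\Omega=\{(q_{s_1}(U),\dots,q_{s_n}(U))\mid U\subseteq\mathcal T\text{ clopen}\},$$
and let $I\subseteq\mathbb R[x_1,\dots,x_n]$ be the ideal of polynomials vanishing on $\Omega$. Then $\mathbf 0,\mathbf 1\in\Omega$ and $x_1-x_2\in I$. By Hilbert's basis theorem and Lemma 4.1, $I$ is generated by finitely many differences $P_j-Q_j$ of stochastic polynomials. We arrange that $(P_1,Q_1)=(x_1,x_2)$ and that the list of pairs is closed under swapping.

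For any clopen sets $U_a$, the set $U=\bigcup_a aU_a$ satisfies $a^{-1}U=U_a$. Hence $\Phi$ maps $\Omega^A$ into $\Omega$, and $(P_j-Q_j)\circ\Phi$ vanishes on $\Omega^A$.

The ideal of polynomials vanishing on $\Omega^A$ is generated by the copies of $I$ in the blocks of variables $x^a$. This is because $\mathbb R[x]/I$ is a space of functions on $\Omega$, and a tensor product of spaces of functions embeds in the functions on the product. Therefore
$$(P_j-Q_j)\circ\Phi=\sum_{a,k}C_{jak}\cdot\big(P_k(x^a)-Q_k(x^a)\big)\tag{5}$$
for some polynomials $C_{jak}$.

Moving negative monomials to the swapped pair makes all coefficients of the $C_{jak}$ non-negative. Adding equal constants to the multipliers of a pair and its swap does not affect (5). So we may also assume that $\sum_{a,k}C_{jak}(\mathbf 1)$ is a number $\lambda>0$ independent of $j$. Then
$$G_j=\lambda^{-1}\sum_{a,k}C_{jak}\,y^a_k$$
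is stochastic. Let $g_j$ be the guarded expression obtained from $G_j$ by putting $as_i$ for $x^a_i$ and $av_k$ for $y^a_k$.

Set $e_j=P_j\langle\vec s\rangle$, $f_j=Q_j\langle\vec s\rangle$ and $r=1/(1+\lambda)$. The terms
$$e_j\oplus_rg_j[\vec f/\vec v]\qquad\text{and}\qquad f_j\oplus_rg_j[\vec e/\vec v]$$
are provably equal to combinations of the $as_i$. Equation (5) says that these two combinations have the same polynomial. So the premises of (BSP) are provable, and its conclusion is $e\equiv f$.

If $e$ and $f$ have rational probabilities, then $\Omega\subseteq\mathbb Q^n$ and the argument works over $\mathbb Q$. We can therefore search in parallel for a derivation with rational probabilities and for a level at which the truncated laws differ. Exactly one search succeeds. ∎

## 5. Lower Bounds and Undecidability

Differences of avoidance functions can follow almost arbitrary polynomial recursions. Call a rational polynomial $R(\vec x,\vec y)$ *admissible* if $R(\mathbf 0,\mathbf 0)=R(\mathbf 1,\mathbf 0)=0$.

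**Lemma 5.1.** *Let $\vec h$ be terms, let $c_1(v),\dots,c_\ell(v)$ be guarded expressions in one variable, and let $R_1,\dots,R_n$ be admissible. One can compute a rational $0<\varepsilon<1$ and terms $s_i^+,s_i^-$ whose differences $\Delta_i=q_{s_i^+}-q_{s_i^-}$ satisfy, in every interpretation,*
$$\Delta_i=\varepsilon R_i\Big(q_{\vec h},\ \big(q_{c_k(s_j^+)}-q_{c_k(s_j^-)}\big)_{k,j}\Big).$$
*For any admissible $R$, one can then compute terms $e,f$ such that $q_e-q_f$ is a positive multiple of $R(q_{\vec h},\vec\Delta)$. These constructions are primitive recursive.*

*Proof.* By Lemma 4.1, write $\varepsilon R_i(\vec x,\vec y^{\,+}-\vec y^{\,-})=P_i^+-P_i^-$. Use Lemma 2.4(1) to solve the guarded system
$$s_i^\pm\equiv P_i^\pm\big\langle\vec h,\ (c_k(s_j^+))_{k,j},\ (c_k(s_j^-))_{k,j}\big\rangle.$$
For the second claim, apply Lemma 4.1 to $R$ in the same way. ∎

Below, $\top=\mu v\sum_a a(v,\dots,v)$ is the term denoting all of $\mathcal T$. We write $[\varphi]$ for the truth value, $0$ or $1$, of a condition $\varphi$.

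**Unary contractions.** We use a theorem of Benedikt, Duff, Sharad and Worrell [BDSW17]. The input consists of $\alpha\in\mathbb Q^n$, rational polynomial maps $F_b\colon\mathbb Q^n\to\mathbb Q^n$ indexed by a finite non-empty set $B$, and a rational polynomial $\gamma$. The *orbit* is the set of vectors $F_{b_1}\cdots F_{b_k}(\alpha)$, for $k\ge0$. Their theorem says that no primitive recursive algorithm decides whether $\gamma$ vanishes on the orbit.

**Theorem 5.2.** *Over two unary symbols, $\approx$ has no primitive recursive decision procedure.*

*Proof.* After adding a coordinate that always equals $1$, we may assume that the $F_b$ and $\gamma$ are homogeneous of one positive degree. Choose distinct words $w_b$ of equal positive length, for $b\in B\cup\{*\}$. Put $U_b=w_b^{-1}U$ and $n_b=q_{w_b\top}(U)=[U_b=\emptyset]$. Lemma 5.1, with the expressions $w_bv$, gives a vector of differences satisfying
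$$\Delta(U)=\varepsilon\Big((1-n_*)\prod_{b\in B}n_b\cdot\alpha+\sum_{b\in B}\ \prod_{c\in B\cup\{*\},\,c\ne b}n_c\cdot F_b(\Delta(U_b))\Big).$$
If only $U_*$ is non-empty, then $\Delta(U)=\varepsilon\alpha$. If only $U_b$ is non-empty, with $b\in B$, then $\Delta(U)=\varepsilon F_b(\Delta(U_b))$. In all other cases $\Delta(U)=0$.

Note that $\Delta(\emptyset)=\Delta(\mathcal T)=0$. By homogeneity and induction on the number of levels determining a clopen set $U$, each $\Delta(U)$ is a scalar multiple of a vector in the orbit. Conversely, $U=w_{b_1}\cdots w_{b_k}w_*\mathcal T$ yields a positive multiple of $F_{b_1}\cdots F_{b_k}(\alpha)$. Choose $e,f$ with $q_e-q_f$ a positive multiple of $\gamma(\Delta)$. Then $e\approx f$ exactly when $\gamma$ vanishes on the orbit. ∎

The maps $x/3$ and $(x+2)/3$ make $\sigma_\omega$ an embedding. So the same lower bound holds for equality in law of random graph-directed subsets of the middle-third Cantor set.

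**All three features.** Consider a finite set $T$ of Wang tiles containing a *blank* tile, which fits against itself on all sides. A *finite tiling* is a valid tiling of $\mathbb Z^2$ with finitely many non-blank tiles, and at least one. The halting problem reduces to the existence of a finite tiling [Kar94]. We may assume that $T$ has a non-blank tile.

**Theorem 5.3.** *Suppose $A$ has at least two symbols, one of them of arity at least two. Then $\approx$ is $\Pi^0_1$-complete. In particular, it has no sound and complete effective proof system.*

*Proof.* The relation is $\Pi^0_1$ because truncated laws are computable. Given $T$, we construct terms that are equivalent exactly when $T$ has no finite tiling.

*Tables.* Let $b$ have arity at least two, and let $a\ne b$. Put $o=\mu v\,b(v,\dots,v)$, and write $(e:f)$ for $b(e,f,o,\dots,o)$. The terms $z_1=a(o,\dots,o)$ and $z_{i+1}=a(z_i,\dots,z_i)$ denote distinct single trees with root $a$. Use them to name the *digits* $D=\{0,1\}^4$ and the *labels* $Z=T\times T$. A non-empty set $S\subseteq D$ also stands for the sum of its members.

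For a clopen set $U$, put
$$\operatorname{lab}(U)=U\cap Z,\qquad U_S=\{t\mid(\xi:t)\in U\text{ for some }\xi\in S\}.$$
Then $q_{(S:e)}(U)=q_e(U_S)$. If $U$ is determined by $n\ge1$ levels, then $U_S$ is determined by $n-1$ levels.

The *entry* of $U$ at a word $\xi_1\cdots\xi_N\in D^N$ is $\operatorname{lab}(U_{\{\xi_1\}\cdots\{\xi_N\}})$. The set $\operatorname{lab}(U_{S_1\cdots S_N})$ is the union of the entries at the words of $S_1\times\dots\times S_N$. We read a word of length $N$ as four binary numerals, least significant bits first, and hence as a pair $(u,u')$ of cells of the torus $(\mathbb Z/2^N)^2$. The entries of length $N$ then form a table with rows $u$ and columns $u'$.

*Checkers.* A *checker* consists of a partition $\mathcal S$ of $D$, a deterministic finite automaton over the alphabet $\mathcal S$, and a family $\mathcal F_p$ of non-empty subsets of $Z$ for each state $p$. Define inductively that $U$ *passes from $p$* if either

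- $U_D=\emptyset$ and $\operatorname{lab}(U)\in\mathcal F_p$; or
- $\operatorname{lab}(U)=\emptyset$ and $U_S$ passes from $p\cdot S$ for every $S\in\mathcal S$.

It passes the checker if it passes from the initial state.

Every condition on $\operatorname{lab}(U)$ is a polynomial in the values $q_z(U)=[z\notin U]$, and $[U_D=\emptyset]=q_{(D:\top)}(U)$. So Lemma 5.1 gives differences with
$$\Delta_p(U)=\varepsilon\Big([U_D=\emptyset]\,[\operatorname{lab}(U)\in\mathcal F_p]+[\operatorname{lab}(U)=\emptyset]\prod_{S\in\mathcal S}\Delta_{p\cdot S}(U_S)\Big).$$
The polynomial is admissible because $\emptyset\notin\mathcal F_p$. Neither $\emptyset$ nor $\mathcal T$ passes, and $\Delta_p$ vanishes on both. By induction on levels, $\Delta_p(U)\ge0$, with strict inequality exactly when $U$ passes from $p$.

We use four checkers.

1. The partition is $\{D\}$. A set of labels is accepted if it contains a pair whose first tile is non-blank.
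2. Digits are grouped by their two bits of $u$. A non-empty set is accepted if all its pairs have the same first tile.
3. Digits are grouped by their two bits of $u'$. A non-empty set is accepted if all its pairs have the same second tile.
4. The partition is into singletons, and only singletons $\{(t,t')\}$ are accepted. If $u'=u$, we require $t=t'$. If $u'=u+(1,0)$ or $u'=u+(0,1)$, we require that $t'$ fits to the right of $t$ or above $t$, respectively. If $u$ has a zero coordinate, we require $t$ to be blank.

The first three checkers need one state. The conditions on $(u,u')$ in the fourth are recognized by a finite automaton.

*Correctness.* Suppose $U$ passes all four. The first checker gives a length $N$ such that all entries of other lengths are empty. Every branch of every checker must therefore stop at length $N$. By the last three checkers, the entry at $(u,u')$ is $\{(t(u),t'(u'))\}$ for some functions $t,t'$. The diagonal gives $t=t'$. So $t$ tiles the torus and is blank on both axes. By the first checker it is not entirely blank. Cutting along the axes and extending by blanks gives a finite tiling.

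Conversely, a finite tiling gives such a tiling $t$ of a large torus. Choose pairwise disjoint clopen neighbourhoods $W_z$ of the digits and labels, consisting of trees with root $a$. For sets, let $(W:W')$ mean $b(W\times W'\times\mathcal T\times\dots\times\mathcal T)$. Let $U$ be the union, over all words $\xi_1\cdots\xi_N=(u,u')$, of
$$\big(W_{\xi_1}:\cdots(W_{\xi_N}:W_{(t(u),t(u'))})\cdots\big).$$
This clopen set passes all four checkers.

Finally, choose $e,f$ with $q_e-q_f$ a positive multiple of the product of the differences at the four initial states. Then $e\approx f$ exactly when there is no finite tiling. ∎

**A fixed interpretation.** Relations between particular contractions can have the same effect as a binary symbol.

**Theorem 5.4.** *Interpret three unary symbols on $\mathbb R$ by*
$$\sigma_a(x)=x/2,\qquad\sigma_b(x)=x/3,\qquad\sigma_c(x)=(x+1)/2.$$
*The pairs of terms whose random sets have the same law in this interpretation are not recursively enumerable.*

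*Proof.* For each non-blank tile $t$, choose a dyadic rational $z_t\in(0,1)$. Take their numerators to be distinct primes greater than $3$. Each $z_t$ is denoted by a term in $a$ and $c$. Let $Z$ be the sum of these terms. Then $E=\mu v\,(Z+av+bv)$ denotes the set, also called $E$, consisting of $0$ and the points $z_t2^{-i}3^{-j}$ with $i,j\ge0$. These points are distinct and accumulate only at $0$.

An open set $U$ *places* $t$ at $(i,j)\in\mathbb N^2$ if $z_t2^{-i}3^{-j}\in U$. A cell that receives no tile counts as blank. Let $\chi(U)$ be $1$ if the cells $(0,0),(1,0),(0,1)$ each receive at most one tile and fit together, and $0$ otherwise. This is a polynomial in the avoidance functions of $z_t$, $az_t$ and $bz_t$. Put $n(U)=q_E(U)=[U\cap E=\emptyset]$. Lemma 5.1 gives a difference with
$$\Delta(U)=\varepsilon\chi(U)\,(1-n(U))\,w(2U)\,w(3U),\qquad\text{where }w=\Delta+n.$$
If $U$ misses $E$, then $w(U)=1$. Otherwise $w(U)=\Delta(U)=\varepsilon\chi(U)w(2U)w(3U)$. In either case $|w(U)|\le1$.

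Call $U$ *good* if $U\cap E$ is finite and $U$ places a valid tiling of the quadrant. Then $U$ is good exactly when $\chi(U)=1$ and both $2U$ and $3U$ are good. For good $U$ we have $w(U)>0$, by induction on the largest value of $i+j$ at a non-blank cell. If $s$ is the supremum of $|w|$ over the sets that are not good, the recursion gives $s\le\varepsilon s$, so $s=0$. Thus $\Delta(U)\ne0$ exactly when $U$ is good and places some non-blank tile.

Let $X=\mu v\,(Z+av)+\mu v\,(Z+bv)$. If $q_X(U)\Delta(U)\ne0$, then the tiling placed by $U$ is blank on both axes and extends to a finite tiling of the plane. Conversely, translate a finite tiling into the interior of the quadrant, and let $U$ consist of small intervals around the corresponding points of $E$. Then $q_X(U)\Delta(U)\ne0$.

By Lemma 5.1, a positive multiple of $q_X\Delta$ has the form $q_e-q_f$. So $e$ and $f$ have the same law exactly when there is no finite tiling. ∎

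## 6. Equivalence under Hypotheses

We return to the original calculus of sets, with unary symbols and no $\oplus$. The alphabet is now part of the input. For a finite set $H$ of equations between terms, write $H\models e=f$ if every interpretation satisfying $H$ satisfies $e=f$.

The hypotheses are closed. They equate compact sets, and cannot directly state that two contractions commute or agree pointwise. We first show that they can express unknown sets and disjointness.

A *constraint problem* is a finite list of conditions $e\subseteq f$ and $e\cap f=\emptyset$, with at least one of the second kind. Its terms may contain *set unknowns* and *point unknowns*. A *solution* is an interpretation, together with non-empty compact sets and singletons for the unknowns, that satisfies the conditions.

**Lemma 6.1.** *From a constraint problem one can compute an entailment with two properties. If the entailment fails, the problem has a solution. If the problem has a solution in some $(\mathbb R^m,\|\cdot\|_\infty)$, $m\ge1$, with all unknowns finite, then the entailment fails.*

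*Proof.* Write $o^\omega$ for $\mu v\,ov$. Using fresh symbols each time, replace a point unknown by $o^\omega$ and a set unknown by $p\,\mu v\,(o^\omega+tv)$. Replace each inclusion $e\subseteq f$ by the hypothesis $e+f=f$. Take one more fresh symbol $z$. For the $j$th condition $e_j\cap f_j=\emptyset$, take a fresh $k_j$ and add the hypothesis $k_je_j=z^\omega$. The conclusion is
$$z^\omega+\sum_jk_jf_j=\sum_jk_jf_j.$$
If the hypotheses hold and some $e_j$ meets $f_j$, then the conclusion holds. This proves the first property.

For the second, identify $\mathbb R$ with the first coordinate axis. Put $\sigma_z=0$ and $\sigma_{k_j}(x)=\frac12\operatorname{dist}(x,e_j)$. Point unknowns are given by constant maps. For a set unknown with $n$ points, let $y_i=L(2^{n-i}-1)$ for $1\le i\le n$. Let $\sigma_o$ be constantly $y_1$, and let $\sigma_t(x)=\max(0,(x_1-L)/2)$. Then $\mu v\,(o^\omega+tv)$ denotes $\{y_1,\dots,y_n\}$. For large $L$, linear interpolation in the first coordinate gives a contraction $\sigma_p$ taking this set onto the required one. The hypotheses now hold and the conclusion fails. ∎

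**Theorem 6.2.** *The valid entailments $H\models e=f$ are not recursively enumerable. Hence no effective proof system is sound and complete for fractal equivalence under hypotheses.*

*Proof.* We again encode finite tilings.

*The constraints.* A *type* consists of a tile, a colour in $\{0,1,2\}$, and four bits, called first, last, $P$ and $Q$. Fix a set $\mathcal X$ of types, exactly one marked first and exactly one marked last. Take an unknown for each type in $\mathcal X$, using point unknowns for these marked types, and require the unknowns to be pairwise disjoint. Let $R$ be their union. Let $P$ and $Q$ be the unions of those with the corresponding bit.

For each $f\in\{s,g,g',h,h'\}$, take three symbols $f_0,f_1,f_2$. Define $f\colon R\to M$ by applying $\sigma_{f_c}$ to the points of colour $c$. Let $S=\mu v\sum_w wv$, where $w$ ranges over all ways of attaching colours to the letters of the five words
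$$s,\qquad hg,\qquad h'g,\qquad hg',\qquad g'h'.\tag{6}$$
We impose the following conditions.

1. $R\cap S=\emptyset$.
2. $s(R\setminus\{\text{last}\})=R\setminus\{\text{first}\}$.
3. $P$ is non-empty and does not contain last. On $R\setminus\{\text{last}\}$, the map $s$ sends points outside $P$ to points outside $P$, and points of $Q$ to points of $Q$.
4. $g(P)=g'(P)=Q$ and $h(Q)=h'(Q)=s(P)$.
5. The tile of $s(x)$ fits to the right of that of $x$, for $x\ne\text{last}$. The tile of $g(x)$ fits above that of $x$, for $x\in P$.
6. The first point has colour $2$, and $g$ preserves colour $2$ on $P$. Points of colour $2$ and points outside $P\cap Q$ are blank. Some point is non-blank.

Each of conditions 2–6 is a conjunction of conditions on $\mathcal X$ and inclusions between unions of unknowns and their images. Conditions on $\mathcal X$ alone, and inclusions with an empty side, can be checked in advance. Discard $\mathcal X$ if one of them fails. This leaves finitely many constraint problems.

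*A solution gives a tiling.* Let $\varphi(x)=\operatorname{dist}(x,S)$. On the compact set $R$, this function lies between positive bounds. The set $S$ is invariant under the coloured words in (6). So there is $\kappa<1$ such that each of them multiplies $\varphi$ by at most $\kappa$.

By condition 2, iterating $s$ from the first point must therefore reach the last. Likewise, taking $s$-predecessors from any point must reach the first. We may thus identify $R$ with $\{1,\dots,N\}$, where $s(n)=n+1$ and $\varphi$ is strictly decreasing.

By condition 3, $P=\{1,\dots,m\}$ with $m<N$, and $Q$ is a final segment. The four surjections in condition 4 are bijections, by counting. So $Q=\{W+1,\dots,N\}$, where $W=N-m$.

Each of $hg$, $h'g$ and $hg'$ maps $P$ bijectively onto $\{2,\dots,m+1\}$. It sends each $n$ to a larger number, because it decreases $\varphi$. So each is $n\mapsto n+1$, whence $h=h'$ on $Q$ and $g=g'$ on $P$. For $n<m$, it follows that
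$$g(n+1)=g'h'(g(n))>g(n).$$
Thus $g(n)=n+W$.

Place the tile of $1+i+Wj$ at $(i,j)$, for $0\le i<W$, and put blanks elsewhere. Column $0$ is blank by condition 6, as are the first and last $W$ points. By condition 5, we obtain a finite tiling.

*A tiling gives a solution.* Enclose a finite tiling in a $W\times W$ square with blank border, and number its cells as above. Let $P$ omit the top row and $Q$ the bottom row. On the required domains, put
$$s(n)=n+1,\qquad g(n)=g'(n)=n+W,\qquad h(n)=h'(n)=n-W+1.$$
Give column $0$ colour $2$. For $i>0$, give $(i,j)$ the colour $\lfloor j/i\rfloor\bmod2$. Regard $f_c$ as the partial map obtained by restricting $f$ to colour $c$.

Add four points $z,z_g,z_{g'},z_{h'}$, on which the symbols act as follows, regardless of colour:
$$s\colon z\mapsto z,\qquad g\colon z\mapsto z_g,\qquad g'\colon z\mapsto z_{g'},\ z_{h'}\mapsto z,$$
$$h\colon z_g\mapsto z,\ z_{g'}\mapsto z,\qquad h'\colon z_g\mapsto z,\ z\mapsto z_{h'}.$$
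Every word in (6) fixes $z$.

Form a directed graph on ordered pairs of distinct points. It has an edge from $(x,y)$ to $(f_cx,f_cy)$ whenever both images are defined and distinct. We claim that it has no cycle.

- For two added points, the only edges, up to order, are $\{z,z_g\}\to\{z,z_{h'}\}\to\{z,z_{g'}\}$.
- For a cell and an added point, a cycle would, after rotation, spell a product of the words (6). Each of these adds $1$ to the cell, which is impossible on a cycle.
- For two cells, their difference is constant along a cycle, and their colours agree at each step. A cycle cannot use only $g$ and $g'$. The other letters advance the column by one modulo $W$, so the cycle visits every column. At column $0$ we see that the cells share a column, so their rows differ by a constant $k$ with $0<k<W$. In column $k$ their colours differ, a contradiction.

Let $\operatorname{ht}(x,y)$ be the length of the longest path from $(x,y)$, and let $L\ge1$ bound these lengths. For $x\ne y$, put $d(x,y)=1+\operatorname{ht}(x,y)/L$. This is a metric, since it is symmetric and its non-zero values lie in $[1,2]$. Each partial map $f_c$ has Lipschitz constant at most $1-1/(2L)$.

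Embed this finite metric space isometrically in some $(\mathbb R^m,\|\cdot\|_\infty)$. Extend each coordinate of each $f_c$ with the same Lipschitz constant, by McShane's theorem. In the resulting interpretation $S=\{z\}$. All the conditions hold, with $\mathcal X$ the set of types that occur.

By Lemma 6.1, there is no finite tiling exactly when each of finitely many computable entailments is valid. An enumeration of the valid entailments would therefore enumerate the tile sets without finite tilings, which is impossible. ∎

## 7. Related Work

**Process algebra.** The syntax and Lemma 2.4 come from Milner [Mil84], and the choice laws from Stark and Smolka [SS00]. Distributivity was used for trace equivalence by Rabinovich [Rab93], and for infinite probabilistic traces in [SNM25, CMN+25].

**Tree automata and cones.** Theorem 3.1 uses the classical bottom-up subset construction. Invariant polyhedral cones for hidden Markov processes go back to Heller [Hel65]. Relating equivalent automata through a finitely generated intermediate system is the method of Béal, Lombardy and Sakarovitch [BLS05]. Ésik and Maletti [ÉM10] extend it to weighted automata on finite trees, and Sokolova and Woracek [SW18] to convex algebras. Theorem 3.2 follows this method. Its additional ingredient is the fixed point argument that makes the intermediate tree automaton probabilistic.

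**Union with probabilistic choice.** Ong, Ma and Kozen [OMK25] interpret a similar unary syntax by distributions on multisets of finite words. Ong and Kozen [OK25] treat union as multiplication and decide equivalence with Hilbert's basis theorem. Section 4 shares that viewpoint, but concerns compact sets of streams, where multiplicities cannot be observed. The use of the ideal of a product, together with two parallel searches, follows Seidl, Maneth and Kemper [SMK18].

**Fractals and undecidability.** A code space for generalized iterated function systems was developed by Strobin and Swaczyna [StS13]. Dube [Dub93] and Jolivet and Kari [JK14] prove undecidability results for deterministic self-affine sets. The use of well-foundedness to force a grid in Theorem 6.2 resembles an argument of Bonatti and Peron [BP04] for fixed point logics. Here the well-foundedness comes from contractivity, and the grid must itself be realized by contractions.

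## 8. A Question about Random Sets

The systems **Set** and **Meas** use only Milner's rule for recursion. The rule (BSP) has arbitrarily many premises. When $m=1$ and $g_1$ is closed, it is the cancellation rule: from $e\oplus_rg\equiv f\oplus_rg$, infer $e\equiv f$. We have not been able to decide whether more than this is needed.

**Question 8.1.** Does **Rand** remain complete if (BSP) is replaced by cancellation, or omitted altogether?

**Remark 8.2.** The corresponding section of [SNM25] asks whether every regular subfractal is self-similar for some finite family of contractions. A theorem of Hata [Hat85] shows that the answer is no: a connected attractor of finitely many contractions is locally connected. Let $C$ be the middle-third Cantor set. The sets $C\times[0,1]$ and $[0,1]\times\{0\}$ are attractors of similitudes of ratio $1/3$, so their union is denoted by a sum of two terms. This union is connected but not locally connected.

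## 9. Conclusion

Complete equational reasoning about fractal recipes extends to generalized iterated function systems, to their invariant measures, and to random graph-directed sets. It does not extend to the calculus that contains all three, and it does not extend to reasoning from hypotheses. The method is also a source of complexity results in fractal geometry: equality in law of random Cantor sets is decidable but not primitive recursive, and three overlapping similitudes of the line make it undecidable.
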